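\documentclass[aps,prd,reprint]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\GeV}{GeV/c$^2$}

\begin{document}

\title{Streamer Tube Limits on Dark Matter Beyond the Planck Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiply-interacting massive particles (MIMPs) heavier than about $10^{19}$~\GeV\ are too rare to have crossed any tonne-scale dark matter detector. Existing constraints at these masses require a large energy loss per unit length. We show that the slow monopole search made with the MACRO streamer tubes avoids this requirement, because one keV-scale nuclear recoil in the gas is enough to fire a tube. From an analytic lower bound on the expected number of tracks, we exclude at 90\% confidence MIMP-nucleus cross-sections from $5\times10^{-21}$~cm$^2$ at a mass of $1.9\times10^{19}$~\GeV, from $10^{-20}$~cm$^2$ at $1.6\times10^{20}$~\GeV, and from $10^{-19}$~cm$^2$ at $10^{21}$~\GeV, in each case up to $10^{-17}$~cm$^2$. Between $1.2\times10^{19}$ and $1.6\times10^{20}$~\GeV, these limits are at least twenty times lower than the thresholds of earlier searches at typical halo speeds, and about three times lower or more even at the highest speeds. We also give limits for coherent scattering, and limits that count only recoils which ionize as much as a muon.
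\end{abstract}

\maketitle

\section{Introduction}

Dark matter may consist of very heavy, possibly composite, particles with large cross-sections on nuclei~\cite{Bramante2018,Review}. Such a multiply-interacting massive particle (MIMP) would leave a slow, straight track of nuclear recoils. Since the number density falls as the inverse of the mass, the heaviest MIMP that an experiment can find is set by the product of its area and live time.

Clark \textit{et al.}~\cite{Clark} reinterpreted a search for lightly-ionizing particles in the \textsc{Majorana Demonstrator} to exclude MIMPs up to $10^{15}$~\GeV, and projected a reach of $10^{18}$~\GeV\ for XENON1T. Dedicated searches by XENON1T~\cite{XENON} and LZ~\cite{LZ} have since reached a few times $10^{17}$~\GeV. DEAP-3600 reached $1.2\times10^{19}$~\GeV, for argon cross-sections between $1.0\times10^{-23}$ and $2.4\times10^{-18}$~cm$^2$~\cite{DEAP}. This is still the highest mass reached by a dedicated multiple-scatter search~\cite{Review}.

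Heavier particles are constrained by old monopole searches. Limits have been derived from the Ohya plastic track detector~\cite{Bhoonah} and from ancient mica~\cite{Acevedo}, and both were recently revised~\cite{Boukhtouchen,Picker}. The closest work to ours is that of Ebadi \textit{et al.}~\cite{Ebadi}, who estimated a limit up to about $10^{22}$~\GeV\ from the liquid scintillator of the MACRO experiment, with a threshold of 10~MeV/cm of electron-equivalent energy. All three methods need cross-sections above $10^{-19}$~cm$^2$ at typical halo speeds. MACRO results have also been applied to electrically charged relics~\cite{Foraging,Lehmann}.

MACRO also contained a large array of gas-filled streamer tubes. The collaboration left these out of its nuclearite search, considering the gas too dilute for the energy loss mechanism assumed there~\cite{Nuclearite}. For a MIMP at halo speeds, however, what matters is the probability of a single collision in a tube, since that collision produces a keV-scale ion in the gas. This probability is large already for cross-sections of a few times $10^{-21}$~cm$^2$. In this study, we follow the reinterpretation strategy of Ref.~\cite{Clark} and convert the null result of the streamer tube search into a limit on MIMPs. To our knowledge this has not been done before. The calculation is analytic and uses no simulation.

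\section{Procedure}

MACRO operated at the Gran Sasso laboratory until 2000, and measured $76.5\times12\times9.3$~m$^3$. It had fourteen horizontal planes of limited streamer tubes, filled with 73\% helium and 27\% $n$-pentane~\cite{Detector,Overview}. The planes were built from 25~cm wide chambers of eight cells, each cell 2.9~cm wide and $d=2.7$~cm high~\cite{Detector}. Walls therefore occupy a fraction $w=1-8\times2.9/25=0.072$ of a plane.

We use the slow monopole search with the horizontal planes, described in Sec.~2.2.1 of Ref.~\cite{MACRO}. Its trigger required at least seven planes with hits aligned in height and time. The analysis then required a single straight track with a speed in the range $1.1\times10^{-4}<v/c<5\times10^{-3}$. The collaboration notes that this trigger responds to any massive particle that produces signals in the tubes. The published selection contains no cut on the collected charge and no scintillator veto. The acceptance was 4250~m$^2$\,sr and the live time was 8.1~yr. The average efficiency, whose reconstruction part was measured with muons, was 74\%. No candidate was found. The exposure is
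\begin{equation}
 \mathcal{E}=\epsilon\, T\int S(\hat n)\,d\Omega=8.0\times10^{15}~\mathrm{cm^2\,s\,sr},
 \label{eq:exposure}
\end{equation}
where $\epsilon$ is the efficiency, $T$ the live time and $S(\hat n)$ the effective area in the direction $\hat n$. As a check, $2.3/\mathcal{E}=2.9\times10^{-16}$~cm$^{-2}$s$^{-1}$sr$^{-1}$ agrees with the published flux limit of $2.8\times10^{-16}$ in the same units.

A MIMP of mass $M$ is deflected by at most $m_A/M$ in a collision with a nucleus of mass $m_A$ and mass number $A$, so its track is straight. With $\hbar=c=1$, the recoil spectrum is
\begin{equation}
 \frac{d\sigma}{dE_R}=\frac{\sigma_A\,F_A^2(q)}{2m_Av^2},\qquad 0\le E_R\le 2m_Av^2,
 \label{eq:spectrum}
\end{equation}
where $F_A$ is the nuclear form factor and $q^2=2m_AE_R$. As in Refs.~\cite{Clark,DEAP}, we consider two benchmarks. In the first, all nuclei have the same cross-section, $\sigma_A=\sigma$. In the second, scattering is coherent and $\sigma_A=A^4\sigma_n$. Neither describes a point-like particle at the cross-sections considered here~\cite{Digman}.

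We count only recoils with $E_R>2m_Av_*^2$, where $v_*=220$~km/s. The thresholds are then 1~keV for hydrogen, 4~keV for helium and 12~keV for carbon. Such ions stop within a millimeter in the gas, and their ionization has been measured in similar gases.
\begin{itemize}
\item Carbon ions of 10~keV have a quenching factor of 0.40 in an isobutane-based mixture~\cite{Beaufort}. A carbon recoil at threshold thus deposits about 5~keV of electron-equivalent energy. This matches the mean loss of a minimum-ionizing particle in a cell, $2.2~\mathrm{MeV\,cm^2/g}\times2.2~\mathrm{mg/cm^2}\approx5$~keV.
\item Helium ions of 3~keV yield 1.3~keV of electron-equivalent energy in helium with 5\% isobutane~\cite{Guillaudin}.
\item Protons of keV energy expend some tens of eV per ion pair in hydrocarbons~\cite{Katsioulas}, so a proton at threshold frees ten or more electrons.
\end{itemize}
The streamer mode is saturated and can be initiated by very few electrons~\cite{Iarocci}. Timing is not a concern: a MIMP crosses a cell in about 0.1~$\mu$s, and the maximum jitter of the tubes was 0.6~$\mu$s, compared with trigger windows of 3~$\mu$s~\cite{MACRO}.

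Our description of the detector response consists of three assumptions.
\begin{enumerate}
\item[(i)] A cell containing a recoil above threshold fires at least as reliably as a cell crossed by a muon.
\item[(ii)] Seven fired planes suffice, as in the published selection, and further hits on the track do not cause it to be rejected.
\item[(iii)] The lateral positions of a track relative to the cell walls are independent in different planes. The planes are typically more than ten cell widths apart.
\end{enumerate}
We weaken (i) and (ii) in Sec.~\ref{sec:results}.

At 900~hPa and 293~K, appropriate to the altitude of the laboratory, the gas has $2.2\times10^{19}$ molecules per cm$^3$. The numbers of nuclei per unit area across the height of a cell are
\begin{equation}
 (N_{\rm H},N_{\rm He},N_{\rm C})=(19.2,\ 4.34,\ 8.02)\times10^{19}~\mathrm{cm^{-2}}.
\end{equation}
The inequality $\sin y/y\ge1-y^2/6$ gives $F_A^2\ge1-q^2r_A^2/3$, where $r_A$ is the rms nuclear radius. The mean of $q^2$ between the threshold and the endpoint is $2m_A^2(v^2+v_*^2)$, so the mean of $F_A^2$ over this interval is at least
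\begin{equation}
 1-\tfrac23\,m_A^2r_A^2\,(v^2+v_*^2).
\end{equation}
We will use only speeds below 536~km/s. This expression then exceeds $\phi_{\rm C}=0.95$ for carbon ($r_A=2.47$~fm), and $\phi_{\rm H}=\phi_{\rm He}=0.997$ for the lighter nuclei. By Eq.~\ref{eq:spectrum}, the mean number of counted recoils along a gas path of length $d$ is at least
\begin{equation}
 \tau(v)=\tau_0\Big(1-\frac{v_*^2}{v^2}\Big),\qquad \tau_0=\sum_A\phi_AN_A\sigma_A .
 \label{eq:tau}
\end{equation}
We consider three cases:
\begin{equation}
 \tau_0=\begin{cases}
 3.1\times10^{20}~\mathrm{cm^{-2}}\,\sigma & \text{all nuclei},\\
 7.6\times10^{19}~\mathrm{cm^{-2}}\,\sigma & \text{carbon only},\\
 1.57\times10^{24}~\mathrm{cm^{-2}}\,\sigma_n & \text{coherent, carbon only}.
 \end{cases}
 \label{eq:cases}
\end{equation}

Next we bound the probability that a plane fires. Let $g$ be the fraction of the path through the layer of cells that lies in gas rather than in walls. At zenith angle $\theta$, the number of counted recoils is Poisson distributed with mean at least $g\tau/|\cos\theta|\ge g\tau$. A muon can fire the plane only if $g>0$. By (i), the ratio of the MIMP and muon firing probabilities is therefore at least
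\begin{equation}
 \frac{\langle1-e^{-g\tau}\rangle}{P(g>0)},
 \label{eq:ratio}
\end{equation}
where the average is over lateral position at fixed direction. We have $\langle g\rangle=1-w$, and concavity gives $1-e^{-g\tau}\ge g(1-e^{-\tau})$. The ratio is thus at least $(1-w)(1-e^{-\tau})$.

A second bound is stronger at large $\tau$. Let $\Delta$ be the distance that the track moves perpendicular to the walls while inside the layer, and let $y\le1/2$. A track with $g\le y$ meets only one wall, because a cell is more than twice as wide as any wall. For a wall of thickness $t$, the entry points with $0<g\le y$ fill a length $2y\Delta$ if $\Delta\le t$, and at most $\max\{0,\,t-(1-2y)\Delta\}$ if $\Delta>t$. Neither exceeds $2yt$. Summing over walls gives $P(0<g\le y)\le2wy$, and hence
\begin{align}
 \langle e^{-g\tau}\,\Theta(g>0)\rangle&=\int_0^\infty\tau e^{-\tau y}\,P(0<g\le y)\,dy\nonumber\\
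 &\le\frac{2w}{\tau}+e^{-\tau/2}.
\end{align}
Since $P(g>0)\ge1-w$, the ratio in Eq.~\ref{eq:ratio} is at least
\begin{equation}
 r(\tau)=\max\Big\{(1-w)(1-e^{-\tau}),\ 1-\frac{2w/\tau+e^{-\tau/2}}{1-w}\Big\},
 \label{eq:r}
\end{equation}
which increases with $\tau$ and does not depend on direction.

By (iii), a MIMP does at least as well as a muon whose hits are each kept independently with probability $r$. Every muon track counted in the efficiency has at least seven hits, and any given seven survive with probability $r^7$. By (ii), the MIMP efficiency is then at least $\epsilon\,r^7$. This discards the gain from longer paths at oblique angles and from planes beyond the seventh.

The MACRO flux limit assumes an isotropic flux, whereas halo particles come mostly from one direction. We do not know $S(\hat n)$ in detail, so we bound the flux from below in every direction. We use the standard halo model~\cite{Baxter}, with density $\rho_\chi=0.3$~\GeV\ per cm$^3$, $v_0=238$~km/s and $v_{\rm esc}=544$~km/s. The laboratory moves at $v_E=250$~km/s toward declination $\delta_E=47.5^\circ$, and we neglect the Earth's orbital motion. Define $x=v/v_0$, $\eta=v_E/v_0$ and $z=v_{\rm esc}/v_0$. For every Galactic-frame speed $u=|v\hat n+\vec v_E|$, the truncated Maxwellian obeys
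\begin{equation}
 f(u)\ge\frac{e^{-u^2/v_0^2}-e^{-z^2}}{\pi^{3/2}v_0^3},
 \label{eq:f}
\end{equation}
because truncation raises the normalization and the right side is negative for $u>v_{\rm esc}$.

A direction fixed in the laboratory has a fixed declination $\delta$, and
\begin{equation}
 \hat n\cdot\hat v_E=\sin\delta\sin\delta_E+\cos\delta\cos\delta_E\cos h .
\end{equation}
We take the hour angle $h$ to be uniformly distributed over the eight years of live time. The number of planes crossed by a line does not depend on the sense in which it is traveled, so $S(\hat n)=S(-\hat n)$. (The quoted acceptance includes both hemispheres, since one alone could give at most $\pi\times76.5\times12\approx2900$~m$^2$\,sr.) Averaging $e^{-u^2/v_0^2}$ over $h$ and over $\pm\hat n$ gives
\begin{equation}
 e^{-x^2-\eta^2}\cosh(a\sin\delta\sin\delta_E)\,I_0(a\cos\delta\cos\delta_E),
 \label{eq:average}
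\end{equation}
where $a=2\eta x$ and $I_0$ is the modified Bessel function.

Both $\cosh\sqrt Y$ and $I_0(\sqrt Y)$ are infinite products of factors $1+Y/c_k$ with $c_k>0$, so their logarithms are concave in $Y$. The logarithm of Eq.~\ref{eq:average} is therefore concave in $\sin^2\delta$, and its minimum lies at the equator or at a pole. Since $\delta_E>45^\circ$,
\begin{equation}
 \cosh(a\sin\delta_E)\ge I_0(a\sin\delta_E)\ge I_0(a\cos\delta_E),
\end{equation}
and the minimum is at the equator. The flux per unit speed and solid angle is $(\rho_\chi/M)v^3f$. Keeping only $1\le x\le2.25$, which is well inside the speed range of the search, the expected number of MIMP tracks satisfies
\begin{equation}
 \mu\ge\frac{\rho_\chi v_0\,\mathcal{E}}{\pi^{3/2}M}\int_1^{2.25}W(x)\,r\big(\tau(v_0x)\big)^7\,dx,
 \label{eq:mu}
\end{equation}
where
\begin{equation}
 W(x)=x^3\Big[e^{-x^2-\eta^2}I_0(2\eta x\cos\delta_E)-e^{-z^2}\Big].
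\end{equation}
This holds whatever the angular shape of the acceptance.

We divide the integral into five bins and replace $r$ by its value at the lower edge $x_i$ of each bin. Table~\ref{tab:bins} lists the integral $\Omega_i$ of $W$ over each bin, and $\kappa_i=1-v_*^2/(v_0x_i)^2$. With no candidates observed, $\mu>2.303$ is excluded at 90\% confidence. The excluded masses therefore include all those below
\begin{equation}
 M_{\max}=4.4\times10^{21}~\mathrm{GeV}/c^2\times\sum_{i=1}^5\Omega_i\,r(\kappa_i\tau_0)^7 .
 \label{eq:limit}
\end{equation}

\begin{table}
\caption{Inputs to Eq.~\ref{eq:limit}. Each bin has width 0.25. The $\Omega_i$ follow from Simpson's rule, with $W(2.25)=0.075$. Both $\Omega_i$ and $\kappa_i$ are rounded down. The last column is a worked example for $\tau_0=3$, for which the sum is 0.038.}
\label{tab:bins}
\begin{tabular}{cccccc}
\toprule
$x_i$ & $W(x_i)$ & $W(x_i+\frac18)$ & $\Omega_i$ & $\kappa_i$ & $r(3\kappa_i)^7$\\
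\midrule
1.00 & 0.186 & 0.225 & 0.055 & 0.14 & 0.0003\\
1.25 & 0.255 & 0.273 & 0.067 & 0.45 & 0.073\\
1.50 & 0.277 & 0.266 & 0.065 & 0.62 & 0.181\\
1.75 & 0.241 & 0.207 & 0.051 & 0.72 & 0.251\\
2.00 & 0.165 & 0.121 & 0.030 & 0.78 & 0.292\\
\bottomrule
\end{tabular}
\end{table}

Finally, the MIMPs must reach the detector from all directions. The mean recoil energy is at most $m_Av^2$, so a column density $X$ reduces the speed by a factor no smaller than $\exp(-\bar\sigma X/M)$, where $\bar\sigma$ is the mass-weighted mean of $\sigma_A$. Along a diameter of the Earth $X=1.1\times10^{10}$~g/cm$^2$, and along any chord the mass-weighted mean of $A^4$ is below $10^7$. The loss of speed is below 5\% if
\begin{equation}
 \sigma,\ 10^7\sigma_n\ \le\ 8\times10^{-17}~\mathrm{cm^2}\times\frac{M}{10^{19}~\mathrm{GeV}/c^2}.
 \label{eq:earth}
\end{equation}
Such a loss leaves the number of tracks unchanged. Equation~\ref{eq:tau} still holds in terms of the incoming speed, with the three recoil thresholds lowered by at most 10\%, which does not affect the ionization estimates above. We restrict our results to this region.

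\section{Results and Discussion}
\label{sec:results}

Table~\ref{tab:limits} gives the limits that follow from Eqs.~\ref{eq:cases} and \ref{eq:limit}. Each row excludes the listed cross-section and larger ones, for masses up to $M_{\max}$, subject to Eq.~\ref{eq:earth}. The published selection has no upper cut on ionization, but we make no claim for cross-sections on the gas nuclei above $10^{-17}$~cm$^2$. In the per-nucleus benchmark, Eq.~\ref{eq:earth} is satisfied up to this value for all masses above $1.3\times10^{18}$~\GeV. Since $\mu\propto\rho_\chi/M$, the table also limits the fraction of dark matter in MIMPs to $M/M_{\max}$. For example, particles with $M=10^{19}$~\GeV\ and $\sigma=10^{-19}$~cm$^2$ make up less than 1\% of the local density.

\begin{table}
\caption{Lowest excluded cross-sections (90\% confidence, in cm$^2$) for masses up to $M_{\max}$ (in \GeV). Masses are rounded down and cross-sections up. The last two columns count only carbon recoils.}
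\label{tab:limits}
\footnotesize
\begin{tabular}{ccccc}
\toprule
$\tau_0$ & $M_{\max}$ & $\sigma$ (all nuclei) & $\sigma$ (carbon) & $\sigma_n$\\
\midrule
1.3 & $1.0\times10^{19}$ & $4.2\times10^{-21}$ & $1.8\times10^{-20}$ & $8.3\times10^{-25}$\\
1.5 & $1.9\times10^{19}$ & $4.9\times10^{-21}$ & $2.0\times10^{-20}$ & $9.6\times10^{-25}$\\
2   & $5.5\times10^{19}$ & $6.5\times10^{-21}$ & $2.7\times10^{-20}$ & $1.3\times10^{-24}$\\
3   & $1.6\times10^{20}$ & $9.7\times10^{-21}$ & $4.0\times10^{-20}$ & $2.0\times10^{-24}$\\
5   & $3.8\times10^{20}$ & $1.7\times10^{-20}$ & $6.6\times10^{-20}$ & $3.2\times10^{-24}$\\
10  & $6.0\times10^{20}$ & $3.3\times10^{-20}$ & $1.4\times10^{-19}$ & $6.4\times10^{-24}$\\
30  & $1.0\times10^{21}$ & $9.7\times10^{-20}$ & $4.0\times10^{-19}$ & $2.0\times10^{-23}$\\
300 & $1.1\times10^{21}$ & $9.7\times10^{-19}$ & $4.0\times10^{-18}$ & $2.0\times10^{-22}$\\
\bottomrule
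\end{tabular}
\end{table}

The excluded region extends six orders of magnitude in mass beyond the limit of Ref.~\cite{Clark}, and about two beyond DEAP-3600. Below $1.2\times10^{19}$~\GeV, DEAP-3600 reaches lower cross-sections. Above that mass, the comparison is with the searches that require a minimum energy loss per unit length. In a medium of density $\rho$, such a search has no sensitivity below
\begin{equation}
 \sigma_{\rm th}=\frac{(dE/dx)_{\rm th}}{\rho v^2}.
 \label{eq:threshold}
\end{equation}
We compare with these thresholds rather than with exclusion curves, which depend on the treatment of the halo and of backgrounds. Table~\ref{tab:compare} evaluates them at a typical speed of 300~km/s and at 800~km/s, the highest speed in our halo model.

For Ohya we use 0.3~GeV/cm and $\rho=1.3$~g/cm$^3$~\cite{Bhoonah}. For mica we use the revised threshold speed of 8.85~km/s at $\sigma=\pi$~nm$^2$~\cite{Picker}. For the scintillator estimate of Ref.~\cite{Ebadi} we use 10~MeV/cm and $\rho=0.86$~g/cm$^3$, and we adopt a light quenching factor of 0.1. This choice is generous, because most of the energy goes to carbon recoils, which are more strongly quenched~\cite{Hong}. The per-nucleon thresholds are obtained by dividing by the mass-weighted mean of $A^4$, which is $1.8\times10^4$, $3.8\times10^4$ and $5\times10^5$ for scintillator, plastic and mica. Form factors, which would raise all of these thresholds, are omitted.

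\begin{table}
\caption{Cross-section thresholds (in cm$^2$) of the earlier constraints that extend beyond the DEAP-3600 mass range, from Eq.~\ref{eq:threshold}.}
\label{tab:compare}
\footnotesize
\begin{tabular}{llcc}
\toprule
 & & 300~km/s & 800~km/s\\
\midrule
$\sigma$ & MACRO scintillator & $2.1\times10^{-19}$ & $2.9\times10^{-20}$\\
 & Ohya & $4.1\times10^{-19}$ & $5.8\times10^{-20}$\\
 & Mica & $2.7\times10^{-17}$ & $3.8\times10^{-18}$\\
\midrule
$\sigma_n$ & MACRO scintillator & $1.2\times10^{-23}$ & $1.6\times10^{-24}$\\
 & Ohya & $1.1\times10^{-23}$ & $1.5\times10^{-24}$\\
 & Mica & $5\times10^{-23}$ & $8\times10^{-24}$\\
\bottomrule
\end{tabular}
\end{table}

For masses between $1.2\times10^{19}$ and $1.6\times10^{20}$~\GeV, our per-nucleus limit is twenty to forty times below the lowest earlier threshold at typical speeds. Up to $3.8\times10^{20}$~\GeV\ it is below every entry for $\sigma$ in Table~\ref{tab:compare}, so it excludes cross-sections at which those searches could not have seen even the fastest halo particle. Reference~\cite{Picker} includes faster particles from the Large Magellanic Cloud in the Ohya limit, but the Ohya threshold is still $3.7\times10^{-20}$~cm$^2$ at 1000~km/s. Near $10^{21}$~\GeV\ our limit becomes comparable with the scintillator estimate, and at higher masses the earlier constraints are the only ones.

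The gain is smaller for coherent scattering, because the gas contains no nucleus heavier than carbon. Up to $1.6\times10^{20}$~\GeV, the limit on $\sigma_n$ is five to ten times below the earlier thresholds at typical speeds. It is below their values at 800~km/s for masses up to $5.5\times10^{19}$~\GeV.

The main uncertainty is the response of the tubes, which to our knowledge were not calibrated with keV nuclear recoils. The ionization yields quoted above come from other gas mixtures. The carbon-only columns of Table~\ref{tab:limits} weaken assumption (i): they require a cell to respond only to about as much ionization as a muon produces. This raises the per-nucleus limit by a factor of four, which is still five to ten times below the earlier thresholds at typical speeds for masses up to $1.6\times10^{20}$~\GeV.

Assumption (ii) can be weakened by requiring the MIMP to fire every horizontal plane that a muon would have fired. The exponent in Eq.~\ref{eq:limit} then changes from 7 to at most 14. With this exponent, $\tau_0=3$, 5 and 30 give $M_{\max}=3.6\times10^{19}$, $1.6\times10^{20}$ and $8.9\times10^{20}$~\GeV. The limit at $1.6\times10^{20}$~\GeV\ therefore weakens by a factor of 1.7. A change in the gas column rescales all cross-sections in inverse proportion, and a change in $\rho_\chi$ or $\mathcal{E}$ rescales $M_{\max}$ in direct proportion.

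Several of our steps give up sensitivity in exchange for a simple bound. The lower bound on the flux is a little over half of its all-sky average in the speed range used, and the redundancy of the planes is ignored. A calculation with the full detector geometry should therefore strengthen the limits. It would not extend them beyond about $3\times10^{21}$~\GeV, where the total halo flux gives only 2.3 particles in the exposure of Eq.~\ref{eq:exposure}.

\section{Conclusion}

A gas detector can record a heavy dark matter particle through a single nuclear recoil in each layer. This makes the MACRO streamer tubes sensitive to much smaller cross-sections than the other searches that reach beyond the Planck mass. From the published null result and an analytic lower bound on the signal, we excluded MIMP-nucleus cross-sections down to $5\times10^{-21}$~cm$^2$ just above the Planck mass, and down to $10^{-19}$~cm$^2$ at $10^{21}$~\GeV. Between $1.2\times10^{19}$ and about $4\times10^{20}$~\GeV, the lower part of this region was inaccessible to previous searches. A measurement of the response of a helium and $n$-pentane streamer tube to keV recoils would directly test the main assumption behind these limits.

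\begin{thebibliography}{99}

\bibitem{Bramante2018} J.~Bramante, B.~Broerman, R.~F.~Lang and N.~Raj, Phys. Rev. D \textbf{98}, 083516 (2018), arXiv:1803.08044.

\bibitem{Review} J.~Bramante, \textit{Very Heavy and Composite Dark Matter: Theory and Experimental Searches}, arXiv:2602.23708.

\bibitem{Clark} M.~Clark \textit{et al.}, Phys. Rev. D \textbf{102}, 123026 (2020), arXiv:2009.07909.

\bibitem{XENON} E.~Aprile \textit{et al.} (XENON), Phys. Rev. Lett. \textbf{130}, 261002 (2023).

\bibitem{LZ} J.~Aalbers \textit{et al.} (LZ), Phys. Rev. D \textbf{109}, 112010 (2024).

\bibitem{DEAP} P.~Adhikari \textit{et al.} (DEAP), Phys. Rev. Lett. \textbf{128}, 011801 (2022), arXiv:2108.09405.

\bibitem{Bhoonah} A.~Bhoonah, J.~Bramante, B.~Courtman and N.~Song, Phys. Rev. D \textbf{103}, 103001 (2021), arXiv:2012.13406.

\bibitem{Acevedo} J.~F.~Acevedo, J.~Bramante and A.~Goodman, arXiv:2105.06473.

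\bibitem{Boukhtouchen} Y.~Boukhtouchen \textit{et al.}, \textit{New Windows on Heavy Dark Matter: Mineral Melt Modelling and X-Ray Readout for Muscovite Mica}, arXiv:2606.02579.

\bibitem{Picker} Z.~S.~C.~Picker, A.~Buchanan, M.~Diamond and J.~Bramante, \textit{Macroscopic dark matter constraints for extended mass functions}, arXiv:2609.05626.

\bibitem{Ebadi} R.~Ebadi \textit{et al.}, Phys. Rev. D \textbf{104}, 015041 (2021), arXiv:2105.03998.

\bibitem{Foraging} J.~Bramante, B.~Broerman, J.~Kumar, R.~F.~Lang, M.~Pospelov and N.~Raj, Phys. Rev. D \textbf{99}, 083010 (2019), arXiv:1812.09325.

\bibitem{Lehmann} B.~V.~Lehmann, C.~Johnson, S.~Profumo and T.~Schwemberger, JCAP \textbf{10}, 046 (2019), arXiv:1906.06348.

\bibitem{Nuclearite} M.~Ambrosio \textit{et al.} (MACRO), Eur. Phys. J. C \textbf{13}, 453 (2000), arXiv:hep-ex/9904031.

\bibitem{Detector} S.~Ahlen \textit{et al.} (MACRO), Nucl. Instrum. Methods A \textbf{324}, 337 (1993).

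\bibitem{Overview} G.~Giacomelli and A.~Margiotta, \textit{The MACRO Experiment at Gran Sasso}, arXiv:0707.1691.

\bibitem{MACRO} M.~Ambrosio \textit{et al.} (MACRO), Eur. Phys. J. C \textbf{25}, 511 (2002), arXiv:hep-ex/0207020.

\bibitem{Digman} M.~C.~Digman, C.~V.~Cappiello, J.~F.~Beacom, C.~M.~Hirata and A.~H.~G.~Peter, Phys. Rev. D \textbf{100}, 063013 (2019), arXiv:1907.10618.

\bibitem{Beaufort} C.~Beaufort \textit{et al.}, \textit{Directional detection of keV proton and carbon recoils with MIMAC}, arXiv:2312.12842.

\bibitem{Guillaudin} O.~Guillaudin \textit{et al.}, \textit{Quenching factor measurement in low pressure gas detector for directional dark matter search}, arXiv:1110.2042.

\bibitem{Katsioulas} I.~Katsioulas, P.~Knights and K.~Nikolopoulos, \textit{Ionisation quenching factors from W-values in pure gases for rare event searches}, arXiv:2105.01414.

\bibitem{Iarocci} E.~Iarocci, Nucl. Instrum. Methods \textbf{217}, 30 (1983).

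\bibitem{Baxter} D.~Baxter \textit{et al.}, Eur. Phys. J. C \textbf{81}, 907 (2021).

\bibitem{Hong} J.~Hong \textit{et al.}, Astropart. Phys. \textbf{16}, 333 (2002).

\end{thebibliography}

\end{document}
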